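# Chaotic renormalization in ferromagnetic spin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact renormalization group of ferromagnetic Ising and Potts models on diamond lattices, with finitely many coupling constants arranged by a substitution rule. Although the renormalization map is monotone, we show that its dynamics on the critical surface is essentially arbitrary: every smooth map that fixes the homogeneous critical point is approximated by a suitable primitive substitution. The method uses dilute defects, whose effects span an algebra of functions. In particular, three positive couplings suffice for a hyperbolic strange attractor that attracts all critical models but three. For this ferromagnet, the correlation length exponent takes a continuum of values as the ratios of the couplings vary, and for a residual set of ratios it does not exist.

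## 1 Introduction

The renormalization group explains universality in critical phenomena by the convergence of critical systems to a fixed point. Critical exponents are then read from the linearization at that point. Since renormalization is a nonlinear dynamical system, one has to ask which other asymptotic regimes it allows.

In the early seventies, Wilson [26] suggested limit cycles, and Wilson and Kogut [27] raised the possibility of chaotic trajectories. Morozov and Niemi [17] later called, in the setting of field theory, for either examples of strange attractors or theorems that exclude them. The question can be posed without approximations on hierarchical lattices, where the Migdal–Kadanoff recursion is exact [1, 10].

On such lattices, McKay, Berker and Kirkpatrick [15] found chaotic trajectories in frustrated Ising models; see also Derrida, Eckmann and Erzan [7]. Chaos also occurs at complex values of the couplings [2, 6, 9]. Bosschaert, Jepsen and Popov [3] gave analytical and numerical evidence for it in non-unitary tensor models. Watson, Onorati and Cubitt [25] obtained uncomputable flows for quantum Hamiltonians that encode a computation.

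Ferromagnets are much more constrained, because their effective couplings are increasing functions of the bare ones. The closest work to ours is that of Haddad, Pinho and Salinas [11, 12]. They considered ferromagnetic Potts models on diamond lattices with two couplings arranged by a substitution. They found that the homogeneous critical point can become fully unstable, and that a cycle of period two then governs a new universality class. To our knowledge, no chaotic example has been given for ferromagnets at real temperatures.

In this paper we settle the question for ferromagnets with substitution couplings on diamond lattices. We prove that, up to an arbitrarily small error, the only restriction on the critical dynamics is the presence of the homogeneous fixed point. We obtain attracting cycles of every period and uniformly hyperbolic strange attractors, already for the Ising model on the standard diamond lattice. We also prove that the chaos changes the divergence of the correlation length, so that the critical exponent may fail to exist.

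Section 2 contains the definitions and the main theorem, which is proved in Section 3. In Section 4 we express the correlation length exponent through the critical dynamics. Section 5 treats models with two and three couplings. The Appendix shows that homogeneous reflection positive models on the same lattices are never chaotic.

### 1.1 The model

Fix integers $b,s,q\ge2$ and put $N=bs$. The graph $G_0$ is a single edge joining two terminals. The graph $G_{n+1}$ consists of $b$ parallel branches between two terminals, each branch being a chain of $s$ copies of $G_n$. Thus $G_n$ has $N^n$ edges, and its terminals are at distance $s^n$. The standard diamond lattice has $b=s=2$.

We label each edge $e$ by a letter $w_e\in\{0,1,\dots,d\}$ and consider the Hamiltonian
$$
\mathcal H(\omega)=-\sum_{e=\{i,j\}}J_{w_e}\,\delta(\omega_i,\omega_j),\qquad \omega_i\in\{1,\dots,q\},\tag{1}
$$
at inverse temperature $\beta>0$. All couplings $J_0,\dots,J_d$ are strictly positive, and there is no external field. The Ising model is the case $q=2$. We normalize $J_0=1$ and call $J=(J_1,\dots,J_d)$ the vector of coupling ratios. The labels are generated by iterating a substitution, which replaces each edge by a copy of some $G_n$, labeled according to the letter of that edge.

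### 1.2 Informal statement of main results

Undoing one step of the substitution gives a map on the $d+1$ couplings. The critical models form a hypersurface that separates the ordered phase from the disordered one. Our main result says the following.

> *Take any smooth self-map of a $d$-dimensional cube that fixes the point representing the homogeneous critical model. There is a substitution on $d+1$ letters whose renormalization map, on the whole critical surface, is as close to this map as we wish.*

Choosing a map with a hyperbolic attractor gives a ferromagnet for which universality fails.

> *There is a substitution on three letters for which the critical renormalization trajectories of (1) converge to a strange attractor, with three exceptions. The correlation length exponent has one value for almost every vector of ratios. It takes each value in an interval on a dense set of ratios, and it does not exist on a residual set.*

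The mechanism is as follows. Most edges carry the letter $0$, and the other letters form rare defects. If the defects become stronger, the background has to become weaker for the system to remain critical. Criticality thus supplies the negative feedback that the ferromagnet itself lacks.

Several ingredients are classical. Smale [23] showed that a competitive system, whose time reversal is monotone, can carry arbitrary dynamics on an invariant hypersurface. Amplification at an unstable fixed point of a series-parallel network goes back to Moore and Shannon [16]; see also Valiant [24]. Linearizing coordinates were used for diamond lattices by Derrida, Itzykson and Luck [8]. We construct the critical surface by a graph transform [13].

Our substitutions are long, and they are not layered as in [11, 12]. We make no claim about Euclidean lattices or continuum field theories.

## 2 Main results

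### 2.1 Words and substitutions

We number the $N$ copies of $G_n$ in $G_{n+1}$ branch by branch. This orders the edges of $G_n$, so a labeling is a word $w$ of length $N^n$. We call $n$ the *depth* of $w$.

The *terminal correlation* of a graph with two terminals is $(qp-1)/(q-1)$, where $p$ is the probability that the terminal spins agree. For $q=2$ it is the usual two-point function. For one edge with $K=\beta J_a$ it equals
$$
t(K)=\frac{e^K-1}{e^K+q-1}\in(0,1).
$$
Put $t^\vee=(1-t)/(1+(q-1)t)$. This is a decreasing Möbius involution of $[0,1]$, and $t(K)^\vee=e^{-K}$. The inverse of $t(K)$ is therefore $K(t)=-\log t^\vee$.

After summation over its interior spins, a graph with two terminals acts as a single edge. The values of $t$ multiply for edges in series, and the values of $K$ add for edges in parallel. Hence the terminal correlation of $G_1$, with edge values $y_1,\dots,y_N$, is
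$$
D(y_1,\dots,y_N)=\Bigg(\prod_{i=1}^b\Big(\prod_{j=1}^s y_{(i-1)s+j}\Big)^{\!\vee}\Bigg)^{\!\vee}.\tag{2}
$$
The function $D$ is analytic near $[0,1]^N$. It maps $(0,1)^N$ into $(0,1)$ and has positive partial derivatives there. It is invariant under a transitive group of permutations of its arguments.

Let $X=[0,1]^d$. We write the values assigned to the letters as $\mathbf t=(t_0,x)\in[0,1]\times X$, where $x=(t_1,\dots,t_d)$. The terminal correlation $D_w(\mathbf t)$ of a word $w$ is given by
$$
D_a(\mathbf t)=t_a,\qquad D_{w_1\cdots w_N}=D(D_{w_1},\dots,D_{w_N}),
$$
where $a$ is a letter and $w_1,\dots,w_N$ have equal depth.

A *substitution of depth* $n\ge1$ assigns to each letter $a$ a word $\sigma(a)$ of depth $n$. It is *primitive* if, for some $k$, every word $\sigma^k(a)$ contains every letter. Its *renormalization map* is
$$
R_\sigma=(D_{\sigma(0)},\dots,D_{\sigma(d)}):[0,1]^{d+1}\to[0,1]^{d+1}.
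$$
This map is nondecreasing in every variable. Since $D_{\sigma(w)}=D_w\circ R_\sigma$, the coordinates of $R_\sigma^k(\mathbf t)$ are exactly the terminal correlations of the lattices labeled by $\sigma^k(0),\dots,\sigma^k(d)$.

The homogeneous model is governed by $f(t)=D(t,\dots,t)$. This map has a unique fixed point $t_c$ in $(0,1)$; see Lemma 4. We put $x_c=(t_c,\dots,t_c)\in X$.

### 2.2 Critical surfaces and exponents

The *disordered phase* is the set of points whose orbits under $R_\sigma$ converge to $(0,\dots,0)$. The *ordered phase* is the set of points whose orbits converge to $(1,\dots,1)$.

**Definition 1 (Critical map).** We say that $\sigma$ has a $C^r$ *critical surface* if there is a $C^r$ function $c:X\to(0,1)$ such that the disordered phase is $\{t_0<c(x)\}$ and the ordered phase is $\{t_0>c(x)\}$. The graph of $c$ is then mapped into itself. The *critical map* $g_\sigma:X\to X$ is defined by
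$$
R_\sigma(c(x),x)=\big(c(g_\sigma(x)),\,g_\sigma(x)\big).
$$

The point $(t_c,x_c)$ is fixed by every $R_\sigma$. Consequently, every critical map satisfies $g_\sigma(x_c)=x_c$.

A substitution of depth $n$ multiplies lengths by $L=s^n$. For $\mathbf t\in(0,1)^{d+1}$ we define the *correlation length* $\xi(\mathbf t)$ through the exponential decay rate of the terminal correlations:
$$
\frac1{\xi(\mathbf t)}=\lim_{k\to\infty}-\frac1{L^k}\log\max_a D_{\sigma^k(a)}(\mathbf t).\tag{3}
$$
The limit exists, and it is positive in the disordered phase (Lemma 9). For given ratios $J$, put
$$
\mathbf t(\beta)=\big(t(\beta),t(\beta J_1),\dots,t(\beta J_d)\big).
$$
If this curve crosses the critical surface at a unique value $\beta_c=\beta_c(J)$, we write $\mathbf t(\beta_c)=(c(x(J)),x(J))$. The *correlation length exponent* is
$$
\nu(J)=\lim_{\beta\uparrow\beta_c}\frac{\log\xi(\mathbf t(\beta))}{|\log(\beta_c-\beta)|},\tag{4}
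$$
provided that the limit exists. Logarithmic or bounded log-periodic corrections to a power law do not affect this limit.

### 2.3 Main theorems

The numbers $b,s,q$ are fixed throughout.

**Theorem 2 (Main Theorem).** *Let $d\ge1$ and $r\ge2$ be integers, and let $g:X\to X$ be a $C^r$ map with $g(x_c)=x_c$. For every $\varepsilon>0$ there is a primitive substitution $\sigma$ on $d+1$ letters that has a $C^r$ critical surface and satisfies*
$$
\|c-t_c\|_{C^r(X)}<\varepsilon,\qquad \|g_\sigma-g\|_{C^r(X)}<\varepsilon .
$$

Thus the $C^r$ closure of the set of critical maps consists exactly of the maps that fix $x_c$.

**Corollary 3 (Chaos).** *There is a primitive substitution on three letters with a $C^2$ critical surface for which $\beta_c(J)$ is defined for all $J\in(0,\infty)^2$ and the following hold.*

1. *The critical map has a mixing, uniformly hyperbolic attractor of positive topological entropy. The orbit of $x(J)$ converges to it for all but three values of $J$.*
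2. *For Lebesgue almost every $J$, the exponent $\nu(J)$ exists and has the same value.*
3. *There is a nondegenerate interval each of whose points equals $\nu(J)$ for a dense set of $J$.*
4. *For a residual set of $J$, the limit (4) does not exist.*

The proofs use only formula (2), and they work for every real $q\ge1$. They therefore also cover the random-cluster recursion, including Bernoulli percolation.

## 3 Proof of main theorem

In Subsection 3.1 we linearize two one-dimensional maps, which describe a homogeneous perturbation and a single defect. In Subsection 3.2 we combine many defects to produce prescribed functions. In Subsection 3.3 we construct the substitution and its critical surface.

### 3.1 Linearization

**Lemma 4.** *The map $f$ has a unique fixed point $t_c\in(0,1)$, and $\lambda:=f'(t_c)>1$. There is an increasing analytic diffeomorphism $\Theta:\mathbb R\to(0,1)$ such that*
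$$
\Theta(0)=t_c,\qquad\Theta'(0)=1,\qquad f(\Theta(z))=\Theta(\lambda z).\tag{5}
$$

**Proof:** Let $\tau(K)=-\log t(K)$. This is a decreasing involution of $(0,\infty)$, and $(e^K-1)(e^{\tau(K)}-1)=q$. Differentiation gives
$$
\frac{d\log\tau}{d\log K}=-\frac{\varphi(K)}{\varphi(\tau(K))},\qquad \varphi(y)=\frac y{1-e^{-y}},
$$
and $\varphi$ is strictly increasing. In the variable $K$, the map $f$ is $K\mapsto b\tilde K$, where $\tilde K=\tau(s\tau(K))<K$. Therefore
$$
\frac{d\log\tilde K}{d\log K}=\frac{\varphi(K)}{\varphi(\tilde K)}\cdot\frac{\varphi(s\tau(K))}{\varphi(\tau(K))}>1 .
$$
The ratio $b\tilde K/K$ thus has positive derivative. It tends to $0$ as $K\to0$, since $\tilde K=O(K^s)$. It tends to $b$ as $K\to\infty$, since $\tilde K=K-\log s+o(1)$. Hence there is a unique fixed point, and its multiplier exceeds $1$. Orbits of $f$ below $t_c$ tend to $0$, and orbits above $t_c$ tend to $1$.

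Koenigs' linearization theorem gives $\Theta$ near $0$. Since $f$ is an analytic diffeomorphism of $(0,1)$, the functional equation extends $\Theta$ to a diffeomorphism from $\mathbb R$ onto $(0,1)$. ∎

By symmetry, all partial derivatives of $D$ at $(t_c,\dots,t_c)$ equal $\mu:=\lambda/N$. A single defect in a critical background is renormalized by the map
$$
e(y)=D(y,t_c,\dots,t_c).
$$

**Lemma 5.** *We have $0<\mu<1$. There is a real Möbius map $\psi$, with no pole in $[0,1]$, such that*
$$
\psi(t_c)=0,\qquad\psi'(t_c)=1,\qquad\psi\circ e=\mu\psi .
$$

**Proof:** By (2), $e$ is a real Möbius map. As $b,s\ge2$, it sends $[0,1]$ into $(0,1)$. It therefore sends the closed complex disc with diameter $[0,1]$ into the interior of that disc. By the Schwarz lemma, $\mu=e'(t_c)<1$ and the second fixed point of $e$ lies outside the disc. Let $\psi$ send $t_c$ to $0$ and the second fixed point to $\infty$, with $\psi'(t_c)=1$. ∎

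We define the *strength* of a word $w$ as the analytic function
$$
\psi_w(x)=\psi\big(D_w(t_c,x)\big),\qquad x\in X .
$$
If $w$ has depth $p$, let $w^{[m]}$ be the word of depth $p+m$ obtained by appending zeros to $w$. Then
$$
D_{w^{[m]}}(t_c,x)=e^m\big(D_w(t_c,x)\big),\qquad \psi_{w^{[m]}}=\mu^m\psi_w,\tag{6}
$$
where $e^m$ denotes the $m$-th iterate. In a linear combination of strengths we may therefore assume that all words have the same depth.

**Lemma 6.** *For every $r$, the linear span of the strengths is dense in $\{h\in C^r(X):h(x_c)=0\}$.*

**Proof:** Let $\mathcal V$ be the $C^r$ closure of the span. All its elements vanish at $x_c$. We show that $\mathcal V$ is an algebra by comparing two defects in series with two defects in parallel.

Let $D^{\rm ser}(y,y')$ be the value of $D$ with $y,y'$ in positions $1,2$ and $t_c$ elsewhere. Define $D^{\rm par}(y,y')$ in the same way with positions $1,s+1$. By symmetry, these functions agree when $y=t_c$ or $y'=t_c$. In particular, they have the same value and first derivatives at $(t_c,t_c)$.

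Their mixed second derivatives differ. Indeed, $K(D^{\rm par})$ is the sum of a function of $y$ and a function of $y'$. On the other hand, $K(D^{\rm ser})=K(t_c^{s-2}yy')+\text{const}$. The mixed derivative of this function is a positive multiple of the derivative of
$$
tK'(t)=\frac t{1-t}+\frac{(q-1)t}{1+(q-1)t},
$$
so it is positive. It follows that near $(t_c,t_c)$
$$
\psi\big(D^{\rm ser}(y,y')\big)-\psi\big(D^{\rm par}(y,y')\big)=\psi(y)\,\psi(y')\,E\big(\psi(y),\psi(y')\big),\tag{7}
$$
where $E$ is analytic and $E(0,0)\ne0$.

Let $w,w'$ have depth $p$. Form two words of depth $p+m+1$ by placing $w^{[m]}$ and $w'^{[m]}$ in positions $1,2$, respectively $1,s+1$, and filling the rest with zeros. By (6) and (7), for large $m$ the difference of their strengths is
$$
\mu^{2m}\,\psi_w\psi_{w'}\,E(\mu^m\psi_w,\mu^m\psi_{w'}).
$$
Dividing by $\mu^{2m}$ and letting $m\to\infty$, we get $\psi_w\psi_{w'}\in\mathcal V$. Multiplication is bilinear and continuous on $C^r(X)$, so $\mathcal V$ is an algebra.

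The one-letter words give $\psi(x_1),\dots,\psi(x_d)\in\mathcal V$. These functions are analytic coordinates that identify $X$ with a box and $x_c$ with the origin. Polynomials without constant term are dense among the $C^r$ functions on the box that vanish at the origin. ∎

### 3.2 Dilute defects

Defects can only be inserted with nonnegative multiplicities. For this reason we realize a list of functions only up to one common additive term $H$. We absorb this term into the value of the background.

**Proposition 7.** *Let $h_1,\dots,h_M\in C^r(X)$ vanish at $x_c$, and let $V,\delta>0$. There is an analytic function $H$ on $X$ with the following property. For infinitely many $n$ there are words $W_1,\dots,W_M$ of depth $n$, each containing every letter, such that*
$$
\Big\|D_{W_j}\big(\Theta(\lambda^{-n}(v-H(x))),x\big)-\Theta\big(v+h_j(x)\big)\Big\|_{C^r([-V,V]\times X)}<\delta,\qquad j=1,\dots,M.\tag{8}
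$$

**Proof:** In the coordinate $z=\Theta^{-1}(t)$, the function $D$ becomes a function $Z$ that is holomorphic near $0\in\mathbb C^N$. Its partial derivatives at $0$ equal $\mu$, and $Z(z,\dots,z)=\lambda z$. Hence
$$
Z(z+\Delta,z,\dots,z)=\lambda z+\Delta\,Q(\Delta,z),\qquad Q(0,0)=\mu,\tag{9}
$$
with $Q$ holomorphic. Fix $\mu'\in(\mu,1)$ and a small $\varrho>0$ such that, for $|\Delta|,|z|\le\varrho$,
$$
|Q|\le\mu',\qquad |Q/\mu-1|\le C_0(|\Delta|+|z|)\le\tfrac12\tag{10}
$$
with some constant $C_0$.

*Step 1: choice of the defects and the depths.* Choose $\delta'>0$ such that $\|h-h_j\|_{C^r}<\delta'$ implies $\|\Theta(v+h)-\Theta(v+h_j)\|_{C^r}<\delta/2$ for every $j$. By Lemma 6 there are a finite set $\mathcal W$ of words of a common depth $p$ and real numbers $\alpha_{jw}$ with
$$
\Big\|h_j-\sum_{w\in\mathcal W}\alpha_{jw}\psi_w\Big\|_{C^r}<\delta'/2 .
$$
By adding words with zero coefficients, we may assume that every letter occurs in some word of $\mathcal W$. By appending zeros and using (6), we may assume that $|\Theta^{-1}(D_w(t_c,x))|<\varrho/2$ on $X$ for all $w\in\mathcal W$. Set
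$$
C=1+\max_{j,w}|\alpha_{jw}|,\qquad H=C\sum_{w\in\mathcal W}\psi_w .
$$

Choose $\kappa_0>0$ with $\lambda\kappa_0\le1$ and $\lambda\kappa_0\sum_w\|\psi_w\|_{C^r}<\delta'/2$. Next, fix $\ell$ such that $N^\ell\ge\sum_w(C+\alpha_{jw})/\kappa_0$ for all $j$. For large $m$, let $k=k(m)$ be the positive integer with
$$
\kappa_0\le\lambda^k\mu^{m+\ell}<\lambda\kappa_0 .
$$
From now on, $m\to\infty$ along a subsequence for which $\lambda^k\mu^{m+\ell}$ converges to some $\kappa\in[\kappa_0,\lambda\kappa_0]$. Put
$$
n=p+m+\ell+k,\qquad n_{jw}=\lfloor (C+\alpha_{jw})/\kappa\rfloor .
$$
The integers $n_{jw}$ do not depend on $m$. They satisfy $n_{jw}\ge1$, $\sum_w n_{jw}\le N^\ell$ and
$$
\Big\|\kappa\sum_w n_{jw}\psi_w-H-h_j\Big\|_{C^r}<\delta'.\tag{11}
$$

*Step 2: one defect in a nearly critical background.* Let $U=V+\|H\|_\infty$, and give the letter $0$ the value $t_0=\Theta(\lambda^{-n}u)$. We let $(u,x)$ range over a small bounded complex neighborhood of $[-U,U]\times X$, independent of $m$. All estimates below are uniform on this neighborhood.

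In the coordinate $z$, the zero word of depth $p+i$ has the value $z_i=\lambda^{p+i-n}u$. Note that
$$
\sum_{i=0}^m|z_i|=O(\lambda^{-k})=O(\mu^m).
$$
For $w\in\mathcal W$, write the value of $w^{[i]}$ as $z_i+\Delta_i$. For large $m$ we have $|\Delta_0|<\varrho$. Equations (9) and (10) give, by induction,
$$
\Delta_{i+1}=\Delta_i\,Q(\Delta_i,z_i),\qquad|\Delta_{i+1}|\le\varrho\,(\mu')^{i+1}\qquad(0\le i<m).
$$
Thus $\mu^{-m}\Delta_m=\Delta_0\prod_{i<m}\big(Q(\Delta_i,z_i)/\mu\big)$. By (10) all partial products are uniformly bounded, and for $I\le m$
$$
\mu^{-m}\Delta_m=\mu^{-I}\Delta_I+O\big((\mu')^I+\mu^m\big).
$$
For fixed $I$, the first term converges as $m\to\infty$ to
$$
\mu^{-I}\Theta^{-1}\big(e^I(D_w(t_c,x))\big)=\mu^{-I}(\psi\circ\Theta)^{-1}\big(\mu^I\psi_w(x)\big).
$$
As $I\to\infty$, this expression tends to $\psi_w(x)$, because $(\psi\circ\Theta)'(0)=1$. We conclude that
$$
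\Delta_m=\mu^m\psi_w(x)+o(\mu^m).\tag{12}
$$

*Step 3: adding and amplifying.* Concatenate $N^\ell$ words of depth $p+m$, namely $n_{jw}$ copies of $w^{[m]}$ for each $w\in\mathcal W$, and zero words in the remaining places. All these words have $z$-values of order $O(\mu^m)$. The function that combines them through $\ell$ levels does not depend on $m$, and its partial derivatives at $0$ equal $\mu^\ell$. By (12) and $N\mu=\lambda$, the concatenation has the $z$-value
$$
\lambda^{-k}u+\mu^{m+\ell}\sum_w n_{jw}\psi_w(x)+o(\mu^m).
$$
Let $W_j$ consist of $N^k$ copies of this concatenation. It has depth $n$ and contains every letter. By (5), the repetition multiplies the $z$-value exactly by $\lambda^k$. Since $\lambda^k\mu^{m+\ell}\to\kappa$, the resulting holomorphic functions converge uniformly. Cauchy's estimates then give
$$
\Theta^{-1}\Big(D_{W_j}\big(\Theta(\lambda^{-n}u),x\big)\Big)\longrightarrow u+\kappa\sum_w n_{jw}\psi_w(x)\qquad\text{in }C^r([-U,U]\times X).
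$$
Substituting $u=v-H(x)$ and using (11), we obtain (8) for all large $m$ in the subsequence. ∎

### 3.3 Reduction to the critical surface

We need an invariant graph for maps with very strong expansion in one direction. Let $\Sigma=[-V,V]\times X$ with $V\ge2$.

**Lemma 8.** *Let $A_0:\Sigma\to\mathbb R$ and $B_0:\Sigma\to X$ be smooth, with $A_0(0,x)=0$ and $\partial_vA_0\ge2\theta>0$. Suppose that $(A,B):\Sigma\to\mathbb R\times X$ is sufficiently $C^{r+1}$-close to $(A_0,B_0)$ and that $\eta>0$ is sufficiently small. Consider the map*
$$
v'=\eta^{-1}A(v,x),\qquad x'=B(v,x).
$$
*There are functions $\gamma\in C^r(X)$ and $\tilde\Lambda\in C^{r-1}(\Sigma)$ such that*
$$
v'-\gamma(x')=\tilde\Lambda(v,x)\,\big(v-\gamma(x)\big),\qquad \tilde\Lambda\ge\theta/\eta .\tag{13}
$$
*As $(A,B,\eta)\to(A_0,B_0,0)$, we have $\|\gamma\|_{C^r}\to0$, and $\eta\tilde\Lambda(\gamma(x),x)\to\partial_vA_0(0,x)$ uniformly.*

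**Proof:** For $\gamma$ in the unit ball of $C^{r+1}(X)$, put $F_\gamma=A-\eta\,\gamma\circ B$. In the stated limit, $F_\gamma\to A_0$ in $C^{r+1}$, uniformly in $\gamma$. Hence $\partial_vF_\gamma\ge\theta$, and the zero set of $F_\gamma$ is the graph of a function $\mathcal T\gamma$ on $X$. Since $A_0(0,x)\equiv0$, implicit differentiation shows that $\|\mathcal T\gamma\|_{C^{r+1}}\to0$, uniformly in $\gamma$. In particular, $\mathcal T$ preserves the unit ball. Moreover,
$$
\|\mathcal T\gamma_1-\mathcal T\gamma_2\|_\infty\le(\eta/\theta)\,\|\gamma_1-\gamma_2\|_\infty .
$$
The iterates $\mathcal T^j0$ therefore converge uniformly. They are bounded in $C^{r+1}$, so by the Arzelà–Ascoli theorem they converge in $C^r$. The limit $\gamma$ is small in $C^r$ and satisfies $F_\gamma(\gamma(x),x)=0$ and $\partial_vF_\gamma\ge\theta$. Since $v'-\gamma(x')=\eta^{-1}F_\gamma(v,x)$, all claims hold with
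$$
\tilde\Lambda(v,x)=\eta^{-1}\int_0^1\partial_vF_\gamma\big(\gamma(x)+y(v-\gamma(x)),x\big)\,dy .\qquad∎
$$

**Proof of Theorem 2:** We contract $g$ slightly towards $x_c$ and approximate it by a polynomial map with the same value at $x_c$. In this way we may assume that $g$ is smooth and takes values in $(0,1)^d$. Put
$$
h_i=\lambda^{-1}\,\Theta^{-1}\circ g_i,\qquad i=1,\dots,d.
$$
These functions vanish at $x_c$. Fix $V\ge2$ with $V>\max_i\|h_i\|_\infty$.

For $\mathbf a\in\mathbb R^N$ let $\Phi(\mathbf a)=D(\Theta(a_1),\dots,\Theta(a_N))$, and write $\mathbf 1=(1,\dots,1)$. Choose a smooth map $\mathbf a:X\to\mathbb R^N$ with
$$
\mathbf a(x_c)=0,\qquad \Phi(\mathbf a(x))=t_c\quad\text{for all }x\in X.\tag{14}
$$
Here $\mathbf a\equiv0$ would suffice; another choice will be made in Section 4.

Apply Proposition 7, with $r+1$ in place of $r$ and a small $\delta$, to the list $h_1,\dots,h_d,a_1,\dots,a_N$. We obtain a function $H$ and words $W_1,\dots,W_d,W_1',\dots,W_N'$ of depth $n$. Since $H$ does not depend on $n$, we can take $n$ so large that $\eta=\lambda^{-n}$ satisfies
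$$
\eta\,(1+\|H\|_{C^{r+1}})<\delta.\tag{15}
$$
Define a substitution of depth $n+1$ by
$$
\sigma(0)=W_1'\cdots W_N',\qquad \sigma(i)=\underbrace{W_i\cdots W_i}_{N\text{ times}}\quad(i=1,\dots,d).
$$
It is primitive, since each of these words contains every letter.

On $(0,1)\times X$ we use the coordinates $(v,x)\in\mathbb R\times X$ given by $t_0=\Theta(\eta(v-H(x)))$. On $\Sigma$, the map $R_\sigma$ takes the form considered in Lemma 8, with
$$
B_i=f\circ D_{W_i},\qquad A=\Theta^{-1}\circ D_{\sigma(0)}+\eta\,H\circ B .
$$
By (5), (8) and (15), as $\delta\to0$ the pair $(A,B)$ converges in $C^{r+1}(\Sigma)$ to
$$
A_0(v,x)=\Theta^{-1}\big(\Phi(\mathbf a(x)+v\mathbf 1)\big),\qquad B_{0,i}(v,x)=\Theta\big(\lambda(v+h_i(x))\big).\tag{16}
$$
We have $A_0(0,x)=0$, $\partial_vA_0>0$ and $B_0(0,x)=g(x)$. For small $\delta$, Lemma 8 thus gives a forward invariant graph $v=\gamma(x)$, with $\tilde\Lambda\ge2$. In the original coordinates it is the graph of
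$$
c(x)=\Theta\big(\eta(\gamma(x)-H(x))\big),
$$
and the induced map is $g_\sigma(x)=B(\gamma(x),x)$. As $\delta\to0$, we have $c\to t_c$ and $g_\sigma\to g$ in $C^r$.

It remains to identify the phases. By (16) and the choice of $V$, for small $\delta$ all coordinates of $R_\sigma(\mathbf t)$ exceed $t_c$ when $v=V$. By monotonicity, the same holds for all larger $t_0\le1$. Comparison with the homogeneous model shows that all these points are in the ordered phase. Now suppose that $\gamma(x)<v\le V$. By (13), the positive quantity $v-\gamma(x)$ at least doubles at each step while the orbit stays in $\Sigma$. So the orbit reaches $v>V$, and the point is in the ordered phase.

The same argument shows that all points with $t_0<c(x)$ are in the disordered phase. Points on the graph stay on it, so they belong to neither phase. ∎

## 4 Instability of the critical surface

We now relate the correlation length to the rate at which orbits leave the critical surface.

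**Lemma 9.** *For every substitution, the limit (3) exists on $(0,1)^{d+1}$, and $\xi\circ R_\sigma=\xi/L$. The function $\log\xi$ is bounded on every compact subset of $(0,1)^{d+1}$ that lies in the disordered phase.*

**Proof:** By (2), $t^s\le f(t)\le C_1t^s$ on $[0,1]$ for some constant $C_1$. If $\sigma$ has depth $n$, it follows that $t^L\le f^n(t)\le C^{L-1}t^L$ for some $C\ge1$. Let $M_k$ be the largest coordinate of $R_\sigma^k(\mathbf t)$. Monotonicity gives
$$
CM_{k+1}\le(CM_k)^L,\qquad M_k\ge(\min_at_a)^{L^k}.
$$
The sequence $-L^{-k}\log(CM_k)$ is therefore nondecreasing and bounded above by $-\log\min_at_a$. Its limit is (3), and the scaling relation is immediate. At a point of the disordered phase, some term of the sequence is positive. That term is continuous in $\mathbf t$, so $1/\xi$ is bounded away from zero near the point. Compactness finishes the proof. ∎

**Proposition 10.** *Let $E_0,E_1\subset X$ be disjoint nonempty closed sets with $x_c\in E_0$. The substitution in Theorem 2 can be chosen to have the following additional properties.*

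1. *For every $J\in(0,\infty)^d$ there is a unique $\beta_c(J)$, and $\mathbf t(\beta)$ is disordered for $\beta<\beta_c$. The map $J\mapsto x(J)$ is a $C^1$ diffeomorphism onto $(0,1)^d$.*
2. *There is a $C^1$ function $\Lambda:X\to(1,\infty)$ with $\max_{E_1}\Lambda<\min_{E_0}\Lambda$ such that, for every $J$, the quotient in (4) has the same limit points as the sequence*
$$
\log L\Big/\Big(\frac1k\sum_{j=0}^{k-1}\log\Lambda\big(g_\sigma^j(x(J))\big)\Big),\qquad k\to\infty.\tag{17}
$$

**Proof:** We use the construction of Subsection 3.3, with a particular choice of $\mathbf a$ and with $\delta$ small.

*Step 1: the multiplier.* Put $\dot\Phi=\sum_j\partial_j\Phi>0$, so that $\dot\Phi(0)=\lambda$. We claim that there is $\mathbf a^1\in\mathbb R^N$ with $\Phi(\mathbf a^1)=t_c$ and $\dot\Phi(\mathbf a^1)<\lambda$.

If the first branch of $G_1$ carries the values $(y,1,\dots,1)$ and all other edges carry $0$, then $D=y$. Let $a_2,\dots,a_s\to+\infty$ and $a_{s+1},\dots,a_N\to-\infty$ along sequences on which $\Theta'\to0$. Such sequences exist because $\Theta$ is monotone and bounded. The equation $\Phi=t_c$ eventually has a solution $a_1$, and $a_1\to0$. As $D$ is $C^1$ on the closed cube, $\dot\Phi\to\Theta'(0)=1<\lambda$ along these points. This proves the claim.

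Take a smooth function $\chi$ on $X$ that equals $0$ on $E_0$ and $1$ on $E_1$. The map $\zeta\mapsto\Phi(\chi(x)\mathbf a^1+\zeta\mathbf 1)$ is a diffeomorphism from $\mathbb R$ onto $(0,1)$. Let $\zeta(x)$ be the preimage of $t_c$. It is smooth in $x$ and vanishes on $E_0\cup E_1$. Then $\mathbf a=\chi\mathbf a^1+\zeta\mathbf 1$ satisfies (14). Define $\Lambda(x)=\tilde\Lambda(\gamma(x),x)$. By Lemma 8, $\eta\Lambda\to\dot\Phi\circ\mathbf a$ uniformly as $\delta\to0$. Hence $\max_{E_1}\Lambda<\min_{E_0}\Lambda$ for small $\delta$.

*Step 2: transversality.* Let $G(\beta)=t(\beta)-c\big(t(\beta J_1),\dots,t(\beta J_d)\big)$. This function is negative for small $\beta$ and positive for large $\beta$. Moreover,
$$
\beta G'(\beta)=\beta t'(\beta)-\sum_{i=1}^d\partial_ic\cdot\beta J_i\,t'(\beta J_i).
$$
The function $Kt'(K)$ is bounded on $(0,\infty)$, and $c$ is $C^1$-close to the constant $t_c$. For small $\delta$ we thus have $G'>0$ at every zero of $G$, for every $J$. So the zero $\beta_c$ is unique and depends $C^1$-smoothly on $J$. The map $J\mapsto x(J)$ has the $C^1$ inverse $J_i=K(x_i)/K(c(x))$. This proves part 1.

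*Step 3: escape from the critical surface.* Put $\rho=v-\gamma(x)$. The $C^1$ norms of $B$ and $\gamma$ are bounded independently of $\delta$. Hence there is a constant $M\ge1$, independent of $\delta$, such that
$$
|B(v,x)-g_\sigma(\bar x)|\le M\big(|x-\bar x|+|\rho|\big)\qquad\text{for }(v,x)\in\Sigma,\ \bar x\in X.
$$
We take $\delta$ so small that $\tilde\Lambda\ge2M$, $|\gamma|\le1$ and $R_\sigma(\Sigma)\subset(0,1)^{d+1}$.

Fix $J$ and let $\beta\uparrow\beta_c$. The constants below may depend on $\sigma$ and $J$, but not on $\beta$. Let $(v_j,x_j)$ be the orbit of $\mathbf t(\beta)$, and put $\rho_j=v_j-\gamma(x_j)$ and $\bar x_j=g_\sigma^j(x(J))$. By Step 2,
$$
-\rho_0\asymp\beta_c-\beta,\qquad|x_0-\bar x_0|=O(|\rho_0|).
$$
Let $k=k(\beta)$ be the first index with $\rho_k\le-1$. All earlier points of the orbit lie in $\Sigma$, since $V\ge2$. By (13), $k$ is finite and $\log|\rho_k|=O(1)$. The $k$-th point lies in $R_\sigma(\Sigma)\cap\{\rho\le-1\}$, a compact subset of the open cube and of the disordered phase. Lemma 9 gives
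$$
\log\xi(\mathbf t(\beta))=k\log L+O(1).\tag{18}
$$

The ratios $\epsilon_j=|x_j-\bar x_j|/|\rho_j|$ satisfy $\epsilon_{j+1}\le(\epsilon_j+1)/2$ for $j<k$, so they are bounded. Since $\log\tilde\Lambda$ is Lipschitz, it follows that
$$
\log\tilde\Lambda(v_j,x_j)=\log\Lambda(\bar x_j)+O(|\rho_j|).
$$
Also $\sum_{j<k}|\rho_j|\le2$, because $|\rho_j|$ at least doubles at each step. Taking logarithms in (13) and summing, we obtain
$$
|\log(\beta_c-\beta)|=S_k+O(1),\qquad S_k:=\sum_{j<k}\log\Lambda(\bar x_j).\tag{19}
$$

The increments of $S_k$ lie between two positive constants. So $k(\beta)\to\infty$, and by (18) and (19) the quotient in (4) equals $k\log L/S_k+o(1)$. Conversely, given a large integer $k'$, take $\beta=\beta_c-e^{-S_{k'}}$. Then (19) gives $k(\beta)=k'+O(1)$. The two sets of limit points therefore coincide. ∎

## 5 Critical behavior in substitution ferromagnets

By Theorem 2, any behavior that persists under $C^r$-small perturbations of a map fixing $x_c$ occurs in a ferromagnet. By Proposition 10, the exponent $\nu(J)$ exists exactly when the Birkhoff averages of $\log\Lambda$ converge along the orbit of $x(J)$.

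### 5.1 Two couplings

**Proposition 11.** *Let $d=1$.*

1. *For every $P\ge1$ there are a primitive substitution and an open interval of ratios $J$ for which the critical trajectory converges to a cycle of least period $P$.*
2. *There is a primitive substitution whose critical map has an invariant Cantor set conjugate to the full one-sided shift on two symbols. Among the corresponding ratios, $\nu(J)$ takes every value in a nondegenerate interval, and it fails to exist for uncountably many $J$.*

**Proof:** For part 1, take a smooth map $g$ that fixes $t_c$ and has a hyperbolic attracting cycle of least period $P$ in $(0,1)$. The cycle persists for $g_\sigma$, and its basin contains an interval. Part 1 of Proposition 10 turns this into an interval of ratios.

For part 2, take disjoint closed intervals $I_0,I_1\subset(t_c,1)$. Choose a smooth $g$ with $g(t_c)=t_c$ that maps each $I_i$, with $|g'|>1$, onto an interval containing $I_0\cup I_1$ in its interior. Apply Proposition 10 with $E_0=I_0\cup\{t_c\}$ and $E_1=I_1$. For small $\varepsilon$, the map $g_\sigma$ has the same expanding and covering properties. The itinerary map is then a conjugacy between the set of points that never leave $I_0\cup I_1$ and the full shift.

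Let $p_i\in I_i$ be the two fixed points, so that $\Lambda(p_1)<\Lambda(p_0)$. Consider itineraries made of constant blocks whose lengths tend to infinity. For such an itinerary, the $k$-th Birkhoff average of $\log\Lambda$ is
$$
(1-\phi_k)\log\Lambda(p_0)+\phi_k\log\Lambda(p_1)+o(1),
$$
where $\phi_k$ is the frequency of the symbol $1$ among the first $k$ symbols. We can make $\phi_k$ converge to any prescribed number in $[0,1]$. We can also make it diverge, in uncountably many ways. Formula (17) gives the result. ∎

### 5.2 Three couplings: chaotic behavior

With three couplings, the chaotic set can attract almost the whole critical surface. We first state the results from hyperbolic dynamics that we need.

**(a)** There is a smooth diffeomorphism $F$ of the sphere whose nonwandering set consists of four hyperbolic repelling fixed points and a topologically mixing hyperbolic attractor $\mathcal P$ of positive entropy. This is the Plykin attractor [18], [14, §17.2]. Every point other than the four sources converges to $\mathcal P$. The map $F$ satisfies Axiom A and strong transversality. By Robbin's theorem [19], every $C^1$-close diffeomorphism is conjugate to $F$ by a homeomorphism close to the identity, and its attractor is again hyperbolic.

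**(b)** In a mixing hyperbolic attractor, periodic points are dense, and so is the intersection of the attractor with any one of its stable manifolds. Local stable manifolds depend continuously on the base point, and every point of the basin lies on the stable manifold of a point of the attractor [4, 14]. Consequently, each of these stable manifolds is dense in the basin.

**(c)** If the diffeomorphism is $C^2$, such an attractor carries an invariant probability measure, the SRB measure, to which the empirical measures of Lebesgue almost every point of the basin converge [20, 4].

**(d)** Every invariant probability measure on such an attractor, ergodic or not, is the limit of the empirical measures of some point of the attractor [21, 22].

**Proof of Corollary 3:** Remove from the sphere a small open disc around one source, chosen so that $F$ maps the remaining closed disc $\mathcal D$ into its interior. Identify the interior of $\mathcal D$ with $\mathbb R^2$ by a diffeomorphism. After a translation and a contraction, we may assume that another source is at $x_c$ and that $F(\mathcal D)\subset(0,1)^2$. Then $g=F|_X$ maps $X$ into its interior and fixes $x_c$. The open square contains $\mathcal P$ and three of the sources.

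Choose two distinct periodic orbits in $\mathcal P$ and disjoint closed neighborhoods $E_0,E_1\subset X$ of them, with $x_c\in E_0$. Apply Theorem 2 and Proposition 10 with $r=2$ and a small $\varepsilon$. The difference $g_\sigma-g$ extends from $X$ to a compactly supported map on $\mathbb R^2$ with $C^2$ norm $O(\varepsilon)$. Thus $g_\sigma$ is the restriction of a $C^2$ diffeomorphism of the sphere that is close to $F$. By (a), it has a mixing hyperbolic attractor $\mathcal P_\sigma\subset(0,1)^2$ of positive entropy. This attractor attracts all points of $X$ except three sources in the open square. Since $J\mapsto x(J)$ is a bijection onto the open square, part 1 follows.

The map $J\mapsto x(J)$ is a $C^1$ diffeomorphism, so it preserves null sets, dense sets and residual sets. By (17), it remains to study the averages
$$
\mathcal A_k(x)=\frac1k\sum_{j<k}\log\Lambda\big(g_\sigma^j(x)\big).
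$$
By (c), they converge for almost every $x$ to the integral of $\log\Lambda$ against the SRB measure. This proves part 2.

For small $\varepsilon$, the continuations of the two periodic orbits lie in $E_0$ and $E_1$. Let $\ell_0$ and $\ell_1$ be the averages of $\log\Lambda$ over them, so that $0<\ell_1<\ell_0$. Every $\ell\in[\ell_1,\ell_0]$ is the integral of $\log\Lambda$ against a convex combination of the two periodic measures. By (d), there is $y\in\mathcal P_\sigma$ with $\mathcal A_k(y)\to\ell$. The same limit holds at all points of $X$ on the stable manifold of $y$, and these points are dense by (b). Hence $\nu(J)=\log L/\ell$ on a dense set of ratios. This proves part 3.

Finally, fix $\ell_1<\ell'<\ell''<\ell_0$. For every $k_0$, the sets
$$
\bigcup_{k\ge k_0}\{\mathcal A_k<\ell'\}\qquad\text{and}\qquad\bigcup_{k\ge k_0}\{\mathcal A_k>\ell''\}
$$
are open, and they are dense by the preceding paragraph. The intersection of all these sets is residual, and on it
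$$
\liminf_k\mathcal A_k\le\ell'<\ell''\le\limsup_k\mathcal A_k .
$$
There the sequence (17) diverges, which proves part 4. ∎

## 6 Appendix: Homogeneous models

One might try to obtain chaos by enlarging the spin space and keeping all edges identical. We show that this is impossible for reflection positive interactions.

Let the spins take values in a finite set. Let the Boltzmann weight of an edge be a nonzero symmetric matrix $T$ that has nonnegative entries and is positive semidefinite. The renormalization map is $\mathcal R(T)=(T^s)^{\circ b}$, where $\circ b$ denotes the entrywise power. By the Schur product theorem, $\mathcal R$ preserves this class. We identify proportional matrices, so that $\mathcal R$ is a continuous map of a compact space.

Write $\|\cdot\|_p$ for the Schatten norm and $|\cdot|_p$ for the entrywise $\ell^p$ norm. The proof below is the monotonicity argument for Boyd's power method [5].

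**Proposition 12.** *The function*
$$
\mathcal C(T)=\frac{\|T\|_{s+1}}{|T|_{1+1/b}}
$$
*satisfies $\mathcal C(\mathcal RT)\ge\mathcal C(T)$, with equality only at fixed points. Consequently, all limit points of all trajectories are fixed, and $\mathcal R$ has zero topological entropy.*

**Proof:** Put $Y=T^s$ and $T'=Y^{\circ b}$. Hölder's inequality, first for the entries and then for the Schatten norms, gives
$$
\|T\|_{s+1}\|Y\|_{1+1/s}=\operatorname{tr}(TY)\le|T|_{1+1/b}\,|Y|_{b+1},
$$
$$
|T'|_{1+1/b}\,|Y|_{b+1}=\operatorname{tr}(T'Y)\le\|T'\|_{s+1}\|Y\|_{1+1/s}.
$$
Hence $\mathcal C(T)\le|Y|_{b+1}/\|Y\|_{1+1/s}\le\mathcal C(T')$. Equality in the first line forces $T$ to be proportional to $Y^{\circ b}=T'$.

The continuous function $\mathcal C$ is constant on the limit set of each trajectory, so that set consists of fixed points. By Poincaré recurrence, every invariant probability measure is carried by fixed points. The variational principle gives zero topological entropy. ∎
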